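\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\bP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\ev{\mathrm{ev}}
\def\Nm{\mathrm{Nm}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Monodromy of rational curves]{Monodromy of rational curves on del Pezzo surfaces\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The space of rational curves of a given class on a del Pezzo surface is irreducible exactly when monodromy permutes the curves through general points transitively. We determine this monodromy group on every del Pezzo surface, in every characteristic, for every nef and big class of anticanonical degree at least $6$. It is the full symmetric group, except in characteristic $2$, where it is the alternating group. Outside characteristics $2$ and $3$ the result also holds in degrees $4$ and $5$, apart from one class left open in characteristics $5$ and $7$.
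\end{abstract}

\maketitle

\section{Introduction}

Fix a del Pezzo surface $S$ over an algebraically closed field $k$ of characteristic $p\geq 0$, and a nef and big class $\beta$ of degree $e=-K_S\cdot\beta$. Let $\overline M^{bir}(S,\beta)\subset\overline M_{0,0}(S,\beta)$ be the closure of the locus of birational maps with irreducible domain. It has pure dimension $n=e-1$, so finitely many rational curves of class $\beta$ pass through $n$ general points. The absolute Galois group of $k(S^n)$ permutes these curves. Its image is the \emph{monodromy group} $G_\beta$.

The irreducibility theorems of Testa \cite{Testa} and Beheshti--Lehmann--Riedl--Tanimoto \cite{BLRT} say that $G_\beta$ is transitive, under restrictions on $p$ when $K_S^2\leq3$. In this paper we compute $G_\beta$, allowing every surface and every characteristic.

\subsection{Summary of main results}

Let $N_\beta$ be the genus $0$ Gromov--Witten invariant of the corresponding class on a complex del Pezzo surface.

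\begin{theo}\label{theo:main}
Let $S$ be a del Pezzo surface over an algebraically closed field of characteristic $p\geq0$, and let $\beta$ be a nef and big class of degree $e\geq4$. If $p\in\{2,3\}$, assume $e\geq6$. If $p\in\{5,7\}$ and $K_S^2=1$, assume $\beta\neq-4K_S$.

Then exactly $N_\beta$ rational curves of class $\beta$ pass through $e-1$ general points, all of them are immersed, and
\[
G_\beta=\begin{cases}\mathfrak S_{N_\beta}&\text{if }p\neq2,\\ \mathfrak A_{N_\beta}&\text{if }p=2.\end{cases}
\]
\end{theo}

For example, in characteristic $2$ the rational plane cubics through $8$ points have monodromy $\mathfrak A_{12}$, and the rational quartics through $11$ points have monodromy $\mathfrak A_{620}$. The theorem includes the surfaces with inseparable families found in \cite{BLRT}. It also shows that irreducibility persists under point conditions.

\begin{coro}\label{coro:points}
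In the setting of Theorem \ref{theo:main}, the integral rational curves of class $\beta$ through $r$ general points form an irreducible family for every $r\leq e-2$.
\end{coro}

In small characteristic, \cite{BLRT} supplies neither transitivity nor separability. Our first step is therefore the following statement.

\begin{theo}\label{theo:irr}
Let $S$ be a del Pezzo surface in any characteristic, and let $\beta$ be nef and big of degree $e\geq4$. If $K_S^2=1$ and $0<p\leq7$, assume $\beta\neq-4K_S$. Then $\overline M^{bir}(S,\beta)$ is irreducible and its general member is immersed.
\end{theo}

\begin{rema}
Theorem \ref{theo:main} fails for $e=3$: the rational hyperplane sections of the Fermat cubic in characteristic $2$ form an inseparable family \cite[Lemma 4.3]{BLRT}. The best possible uniform hypothesis would thus be $e\geq4$. We fall short of it for $e=4,5$ when $p=2,3$, and for the class $-4K_S$ on surfaces of degree $1$ when $p=5,7$. We do not study the monodromy for $e\leq3$.
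\end{rema}

\subsection{Our methods}

We prove Theorem \ref{theo:irr} by breaking and regluing curves, in the spirit of \cite{Testa}. The intermediate moves use only dimension counts, so the moduli space needs to be smooth only at the last one (Sections \ref{sect:low} and \ref{sect:ind}).

For the lower bound on $G_\beta$ we follow the strategy of Harris \cite{Harris}. We prove double transitivity in Section \ref{sect:double}, and obtain permutations of small support from cuspidal curves in Section \ref{sect:cusp}.

The upper bound in characteristic $2$ is proved in Section \ref{sect:two}. After lifting to the Witt vectors, we write the Jacobian of the evaluation map as a norm of discriminants of quadratic algebras. It is then a square modulo $4$, and this forces the sign character to be unramified.

\subsection{Previous works}

Irreducibility in characteristic $0$ is due to \cite{Testa} for $K_S^2\geq2$, and was completed for $K_S^2=1$ in \cite[Theorem 1.6]{BLRT}. For $e\geq3$, \cite[Theorem 1.5]{BLRT} proves it for all $p$ when $K_S^2\geq4$, for $p\geq3$ when $K_S^2=2,3$ (with one surface excluded), and for $p\geq11$ when $K_S^2=1$. Severi varieties of the plane are treated in all characteristics in \cite{CHT}.

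Kass--Levine--Solomon--Wickelgren \cite{KLSW} show that the evaluation map ramifies along the cuspidal divisor, and relate this divisor to the discriminant of the double point locus. Their hypotheses exclude $p=2,3$ and $K_S^2=1$. We use a variant of their idea in Sections \ref{sect:cusp} and \ref{sect:two}. Reading parity from a discriminant modulo powers of $2$ goes back to Stickelberger; see also \cite{Ber}.

Galois groups of enumerative problems are surveyed in \cite{SY}. See \cite{Zhan} for rational curves on K3 surfaces, and \cite{Kadets} for hyperplane sections of curves in characteristic $p$. For the complex plane, Theorem \ref{theo:main} is a fairly direct application of Harris's method, and we claim no novelty in that case.

\medskip
\noindent{\bf Notation:} The degree of a curve is its anticanonical degree. A \emph{component of class $\gamma$} is an irreducible component of $\overline M^{bir}(S,\gamma)$. A stable map is \emph{birational} if its image cycle is reduced, and \emph{immersed} if it is moreover unramified. A \emph{fiber class} $F$ is the class of a fiber of a conic bundle $S\to\bP^1$. The letter $H$ denotes the pullback of a line under a birational morphism $S\to\bP^2$.

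\section{Preliminaries}

We use two results of \cite{BLRT} that hold on every del Pezzo surface.
\begin{itemize}
\item Every component of degree $e$ has dimension $e-1$ \cite[Theorem 1.1 and Lemma 3.3]{BLRT}.
\item Every component of degree $e\geq4$ contains a union of two general members of components of degree at least $2$ \cite[Lemma 5.1]{BLRT}.
\end{itemize}
By the first result, the non-integral image cycles of stable maps of degree $e\geq3$ have dimension at most $e-2$. Those which are not sums of two distinct integral curves have dimension at most $e-3$.

Blowing up a general point and pulling back $\beta$ changes neither the components nor the monodromy. \emph{From now on we therefore assume $K_S^2=1$.}

\subsection{Nef classes}

The lattice $K_S^\perp$, with the negative $\ip{\,}{}$ of the intersection form, is $E_8$. Write $(e,w)=-eK_S+w$, so that $(e,w)\cdot(e',w')=ee'-\ip w{w'}$. We call $|w|^2$ the \emph{norm} of this class.

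The $(-1)$-curves are the classes $L_\mu=(1,\mu)$ with $\mu$ a root. Every other curve of degree $1$ has class $(1,0)$. Put $h(w)=\max_\mu\ip w\mu$. Then $(e,w)$ is nef if and only if $h(w)\leq e$. A nef class which is not big is a multiple of a fiber class, and the fiber classes are the classes of degree $2$ and norm $4$. In particular,
\begin{equation}\label{eq:small}
h(w)\leq3\leq e\quad\Longrightarrow\quad(e,w)\text{ is nef and big.}
\end{equation}
We use the standard coordinates $\epsilon_0,\dots,\epsilon_7$ on $E_8$, in which any given vector of norm $4$ may be taken to be $2\epsilon_0$.

\begin{lemm}\label{lemm:lines}
Let $\gamma=(e,z)$ be nef and big with $e\geq4$, and let $\nu$ be a root with $\ip z\nu=h(z)$.
\begin{enumerate}
\item The class $\gamma-L_\nu$ is nef and big. It has positive arithmetic genus if $\gamma$ does.
\item Suppose $\gamma$ is ample and $e\geq5$. If $\nu'$ is a root with $\ip z{\nu'}=h(z)$ and $\ip\nu{\nu'}=1$, then $\gamma-L_\nu-L_{\nu'}$ is nef and big.
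\end{enumerate}
\end{lemm}

\begin{proof}
Put $m=\gamma\cdot L_\nu=e-h(z)$. The class $(h(z),z)$ is nef, so $\gamma^2\geq m(2e-m)$. Let $\rho$ be a root. If $\ip\rho\nu<0$, then $\rho+\nu$ is a root or zero, so $\ip z\rho\leq0$.

(1) It follows that $\ip{z-\nu}\rho\leq e-1$ whenever $\ip\rho\nu\neq0$. If $\ip\rho\nu=0$, then $L_\rho+L_\nu$ is a fiber class. It meets $\gamma$ positively, so $\ip z\rho<e$. Hence $\gamma-L_\nu$ is nef.

If $m\geq1$, its square is at least $m(2e-m-2)-1\geq e-1$, so it is big and of positive genus. If $m=0$, it has the same genus as $\gamma$, and it is big because it is primitive of degree at least $3$.

(2) We need $\ip{z-\nu-\nu'}\rho\leq e-2$. If $\rho$ pairs negatively with $\nu$ or $\nu'$, the left side is at most $3$. Otherwise the inequality can fail only if $\rho\perp\nu,\nu'$ and $\ip z\rho=h(z)=e-1$. The nonzero nef class $(h(z),z)$ would then be orthogonal to two distinct fiber classes, contradicting the Hodge Index Theorem. Finally, the square is at least $m(2e-m-4)-2>0$.
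\end{proof}

\begin{lemm}\label{lemm:fibers}
Let $\gamma$ be nef and big of degree $e$.
\begin{enumerate}
\item If $e=4$, then $\gamma$ is a sum of two fiber classes.
\item If $e=5$ and $\gamma\neq-5K_S$, then $\gamma$ has the form $H+F$.
\item If $e\geq6$, then either $\gamma=jH$, or $\gamma=\gamma'+F$ with $\gamma'\neq-5K_S$ nef and big.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $(a;b_1,b_2,\dots)=aH-\sum b_iE_i$. By Cremona reduction, each Weyl orbit of nef classes contains a unique sum of the generators
\[
(1;),\quad(1;1),\quad(2;1,1),\quad A_i=(3;1^{9-i})\quad(1\leq i\leq6).
\]
In degree $4$ there are ten orbits. Their squares are $0,2,\dots,16$, with only $8$ repeated. Two fiber classes can have any intersection number from $0$ to $8$. The two orbits of square $8$ are $(1;1)+(5;1,2^6)$ and $(2;1^4)+(2;0^4,1^4)$.

In degree $5$ there are fifteen orbits. Their squares are $3,5,\dots,25$, with $9,11,17$ occurring twice. The square of $H+F$ is $2H\cdot F+1$, and $H\cdot F$ takes every value from $1$ to $11$. The six orbits with repeated squares arise from
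\[
F=(4;2^3,1^4),\ (4;3,1^7),\ (5;2^6,1),\ (5;3,2^3,1^4),\ (8;3^7,1),\ (8;4,3^4,2^3).
\]

Let $e\geq6$. A sum of generators which is not a multiple of $H$ has a subsum of degree $4$ or $5$, or contains one of $A_6$, $2A_3$, $A_3+H$. Each of these is a fiber class plus a nef class. So $\gamma=\gamma'+F$ with $\gamma'$ nef. If $\gamma'$ is a multiple of a fiber class $F'$, use $F'$ instead of $F$. If $\gamma'=-5K_S$, use a fiber class $F'$ with $F\cdot F'=1$ and apply \eqref{eq:small}.
\end{proof}

\subsection{Deformations and degenerations}

We recall some standard deformation theory; see \cite[Chapter II]{Kollar}.

A stable map $g$ with $H^1(g^*T_S)=0$ is a smooth point of the moduli space. This vanishing holds for a free curve with $(-1)$-curves attached. It is also preserved by gluing two curves transversally. If all components of $g$ are free, the evaluation map on the universal curve is smooth along $g$.

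If $g$ is immersed of degree at least $2$, its normal sheaf is a line bundle of nonnegative degree on every component. So the moduli space, the universal curve and the evaluation map are smooth along $g$.

If $g$ is immersed of degree $e$ with irreducible domain, then $N_g=\cO(e-2)$ separates subschemes of length $e-1$. For $e\geq3$, a general deformation is therefore transverse to any given reduced curve. For $e\geq4$ the same holds among deformations passing through a fixed smooth point of that curve.

A \emph{boundary divisor} of a component $M$ is an irreducible divisor whose general member is a union $C_1\cup C_2$ of two distinct integral curves. By dimension, each $C_i$ is general in a component. We call the classes $[C_i]$ \emph{parts} of $M$.

\begin{lemm}\label{lemm:move}
Every birational stable map $g$ lies in some component. If $g\in M$ and a node of $g$ separates classes $\gamma_1$ and $\gamma_2$, then $M$ has a boundary divisor through $g$ with parts $\gamma_1,\gamma_2$.
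\end{lemm}

\begin{proof}
Consider birational maps of degree $e$ with $r$ noncontracted components. Their images have at most $e-r$ moduli. If contracted components are present, then $r\geq3$ and they contribute at most $r-3$ moduli. So these maps have dimension at most $e-2$ for $r=2$, and at most $e-3$ for $r\geq3$. The moduli space has dimension at least $e-1$ at $g$, and the locus where a given node persists is cut out by one equation. Both claims follow.
\end{proof}

We say that a component $M$ is \emph{transitive on} an integral curve $\Gamma$ if, in the universal curve, $\ev^{-1}(\Gamma)$ has at most one irreducible component dominating $M$. Every point at which the divisor $\ev^{-1}(\Gamma)$ is quasi-finite over $M$ then lies in that component.

Suppose that $L$ is a $(-1)$-curve, and that $\beta-L$ meets $L$ and has a unique component $M'$, transitive on $L$. Then the maps $g\cup L$, with $g\in M'$ not containing $L$, lie in one irreducible locus $\Delta_L$. If $\Delta_L$ contains a smooth point of the moduli space, \emph{at most one component of class $\beta$ has $L$ as a part}.

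If $\beta\cdot L=0$ and $e\geq3$, then \emph{every} component of class $\beta$ has $L$ as a part. Indeed, the members through a point of $L$ form a hyperplane section of its image in $|\beta|$, and they all contain $L$. In this case transitivity is automatic, since $(\beta-L)\cdot L=1$.

The next lemma is a form of a well-known divisor relation; compare \cite{dJS}.

\begin{lemm}\label{lemm:span}
Let $\mathcal C\to B$ be a family of nodal genus $0$ curves over a complete curve, with smooth total space and smooth general fiber. Let $g:\mathcal C\to S$ have degree $N>0$ and send fibers to class $\gamma$. For each node $q$ of a fiber, let $\gamma_q$ be the class of either side of $q$. Then
\[
\sum_q(D\cdot\gamma_q)^2=-ND^2\qquad\text{for all }D\in\gamma^\perp.
\]
If $\gamma$ is big, then $\gamma$ and the $\gamma_q$ span $N_1(S)_{\mathbb Q}$. In all cases they span it together with $K_S$.
\end{lemm}

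\begin{proof}
The class $g^*D$ has degree $0$ on the generic fiber, so it is a vertical divisor $\sum c_vC_v$. Its square is $-\sum_q(c_v-c_{v'})^2$, where $C_v$ and $C_{v'}$ meet at $q$. Each fiber is a tree, so the degree of $g^*D$ on one side of $q$ is $\pm(c_v-c_{v'})$. The last two claims follow from the Hodge Index Theorem.
\end{proof}

We apply the lemma to families lying over a general curve section of the image of a component in $|\gamma|$. In degree at least $3$, the non-integral image cycles of such a family have two distinct components. In degree $2$ they may also be double curves of degree $1$, for which $\gamma_q\in\mathbb Q\gamma$.

\begin{lemm}\label{lemm:immersed}
Every nef and big class of degree $e\geq3$ contains an integral rational curve. If $e\geq4$, it contains an immersed one.
\end{lemm}

\begin{proof}
A nef class of degree $3$ is a connected sum $L+F$, or is $-3K_S$, a connected sum of three distinct $(-1)$-curves. Apply Lemma \ref{lemm:move}.

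A conic bundle with fiber class $F$ defines a saturated subsheaf $\cO(-2F)\subset\Omega_S$. Fibers of two different conic bundles are therefore transverse at a general point. Smoothing their union settles $e=4$. For $e\geq5$, take $L_\nu$ as in Lemma \ref{lemm:lines}, attach it transversally to an immersed curve of the remaining class, and smooth.
\end{proof}

\section{Low degree curves}\label{sect:low}

\begin{lemm}\label{lemm:conics}
Let $M$ be a component of class $(2,u)$, so that $|u|^2\in\{0,2,4\}$.
\begin{enumerate}
\item If $u\neq0$, then $M$ contains a map onto $L_\mu+L_{u-\mu}$ whenever $\mu$ and $u-\mu$ are roots, and $M$ has no base point.
\item For every $x\in E_8$, $M$ contains a map onto some $L_\mu+L_{u-\mu}$ with $\ip{\mu-u/2}x^2\leq|x|^2/4$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) This is clear for a fiber class. If $u$ is a root, contract $L_u$. Then $M$ consists of singular anticanonical curves on a separable double cover of $\bP^2$. Each point of the ramification curve is a singular point of exactly one anticanonical curve, so $M$ comes from an irreducible component of the ramification curve.

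That component is set-theoretically the preimage of a plane curve, so it meets $L_\mu$. The point of intersection is fixed by the covering involution, and is thus a singular point of $L_\mu+L_{u-\mu}$. This proves the first claim.

A base point would lie on one curve from each of the $28$ pairs. Given one such curve, exactly one member of each other pair meets it. These $27$ members are the lines of a cubic surface, and they have no common point.

(2) Apply Lemma \ref{lemm:span} with $D=(0,x)$ and $x\perp u$. Only fibers $L_\mu+L_{u-\mu}$ contribute, and we get $\sum_q\ip{\mu_q-u/2}x^2=N|x|^2$. If there are $r$ terms, taking traces gives $r(2-|u|^2/4)=N\dim u^\perp$. Thus $r\geq4N$, which proves the claim for $x\perp u$. For other $x$, project to $u^\perp$.
\end{proof}

\begin{lemm}\label{lemm:cubics}
A nef class $\gamma=(3,z)$ with $|z|^2\geq4$ has a unique component $M$. If $\gamma=L_\lambda+F$ with $F$ a fiber class, the maps $L_\lambda\cup F$ form a boundary divisor $\Delta_\lambda\cong L_\lambda$ contained in the smooth locus of the moduli space.
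\end{lemm}

\begin{proof}
For norms $8$ and $6$, the curves are the lines in a plane and the tangent sections of a smooth cubic surface. Both families are irreducible.

For norm $4$, let $\pi$ be the conic bundle of class $(2,z)$. Choose a component $E_i$ in each of its seven singular fibers $\pi^{-1}(a_i)$. A map $f:\bP^1\to S$ of class $\gamma$ determines a degree $2$ map $\phi=\pi f$ and points $t_i=f^{-1}(E_i)$ with $\phi(t_i)=a_i$. These data determine $f$: after contracting the $E_i$ and pulling back by $\phi$, it becomes a section of self-intersection $6$ with seven prescribed values.

The space of data is a fiber product of seven smooth double covers of the space of maps $\phi$. These covers are separable and branched along distinct divisors. So the space of data is irreducible of dimension $5$. Every component of the space of maps $f$ also has dimension $5$, so there is only one.

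Finally, $\overline M_{0,1}(S,F)\cong S$. The locus preserving the node between $L_\lambda$ and $F$ is therefore the smooth curve $L_\lambda$. It is cut out by one equation in a space of dimension $2$, which is thus smooth along it.
\end{proof}

\begin{lemm}\label{lemm:cubictrans}
In Lemma \ref{lemm:cubics}, $M$ is transitive on $\Gamma=L_\mu$ in each of the following cases:
\begin{enumerate}
\item $|z|^2=6$ and $\ip z\mu\leq0$;
\item $|z|^2=4$ and $\ip z\mu=-2$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $X=\{\Phi=0\}\subset\bP^3$ be the cubic surface. The image of $\Gamma$ in $X$ has degree at least $3$. Put $P_x=\sum x_i\partial_i\Phi$. We must show that $\{(x,y)\in\Gamma\times X:P_x(y)=0\}$ has irreducible generic fiber over $\Gamma$.

A general $x\in\Gamma$ lies on no line of $X$. The fiber over $x$ is then the image of the ramification curve of the del Pezzo double plane $\mathrm{Bl}_xX$. If $p\neq2$, this curve is irreducible. If $p=2$, it is homeomorphic to a conic, and $P_x=0$ is the cone over this conic. So we need only exclude that $p=2$ and $P_x$ splits over $k(\Gamma)$ into two distinct planes.

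Suppose it does. The third derivatives of $\Phi$ define an alternating $3$-form $\omega$, and the polar form of $P_x$ is $\omega(x,\cdot,\cdot)$. Thus $\omega\neq0$. A vector $v$ spanning its kernel lies on both planes, so $\sum x_i\partial_i\Phi(v)=0$. This linear condition on $x$ is nontrivial because $X$ is smooth. Hence the image of $\Gamma$ is a plane cubic.

The two planes define maps from $\Gamma\cong\bP^1$ to the dual space whose degrees add up to $3$. One of them has degree at most $1$, so its planes contain a common line. A $3$-dimensional space of partial derivatives of $\Phi$ vanishes on this line. The remaining derivative has a zero on it, contradicting smoothness.

(2) Take $z=2\epsilon_0$ and $\mu=\epsilon_1-\epsilon_0$, and consider the $32$ roots $\lambda=\frac12(1,1,\pm1,\dots,\pm1)$. For each of them $F=\gamma-L_\lambda$ is a fiber class, and
\[
\Gamma\cdot L_\lambda=1,\qquad\Gamma\cdot F=4,\qquad L_\lambda\cdot F=3.
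\]
Since $3$ and $4$ are coprime, the fiber of $\ev^{-1}(\Gamma)$ over the generic point of $\Delta_\lambda$ consists of two reduced points, of degrees $1$ and $4$. If transitivity fails, $\ev^{-1}(\Gamma)$ therefore has a component $\sigma$ birational to $M$. Over each $\Delta_\lambda$ it contains the point $y_\lambda=\Gamma\cap L_\lambda$.

Four of the $L_\lambda$ are pairwise disjoint, while $\Gamma\cdot L_{-\mu}=3$. So we can choose $\lambda$ with $y_\lambda\notin L_{-\mu}$. Put $\lambda'=\epsilon_0+\epsilon_1-\lambda$, and let $g$ be the stable map obtained by attaching $L_\lambda$ and $L_{\lambda'}$ to $L_{-\mu}$. It lies on both $\Delta_\lambda$ and $\Delta_{\lambda'}$.

Since $M$ is smooth at $g$, the fiber of $\sigma$ over $g$ is connected. But it contains $y_\lambda$, which is isolated in $g^{-1}(\Gamma)$, as well as a point of $L_{\lambda'}$. This is a contradiction.
\end{proof}

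\begin{prop}\label{prop:quartics}
A nef and big class $\beta=(4,w)$ with $w\neq0$ has a unique component.
\end{prop}

\begin{proof}
Suppose first that $|w|^2\geq10$. The reduced form of $\beta$ is $A_2+(1;1)$, $A_4$ or $(2;1,1)$, so $\beta\cdot L=0$ for some $(-1)$-curve $L$. The class $\beta-L$ has norm at least $4$. By Lemma \ref{lemm:cubics} it has one component. The general member $f$ has $H^1(f^*T_S)=0$, since this holds for a general $L_\lambda\cup F$, and it meets $L$ transversally. So $\Delta_L$ contains a smooth point, and we are done.

Now let $2\leq|w|^2\leq8$, and let $M$ be a component. Put
\[
\Lambda=\{\text{roots }\mu:|w-\mu|^2=6\}.
\]
We show that $L_\mu$ is a part of $M$ for every $\mu\in\Lambda$, using Lemma \ref{lemm:move} repeatedly. Note that a boundary divisor with a fiber class $F$ as a part is parametrized by the whole universal curve over the component of the other part. So the point where $F$ is attached can be moved freely.

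\textbf{Step 1:} \emph{$M$ has a part of degree $3$ and norm $4$ or $6$.} There is a boundary divisor with parts $(2,u)$ and $(2,u')$. Assume $|u|\leq|u'|$, so that $u'\neq0$. If $u=u'$, then $u$ is a root. Break the first curve into two $(-1)$-curves. Whichever one carries the node, we obtain a part of norm $6$.

Otherwise put $s=\ip u{u'}$. We have $-3\leq s\leq1$ if $|u'|^2=4$, and $|s|\leq1$ if $|u'|^2=2$. Apply Lemma \ref{lemm:conics}(2) with $x=u'$, exchanging $\mu$ and $u-\mu$ if necessary. We find a member $L_{u-\mu}+L_\mu$ of the first family with $\ip\mu{u'}\in\{0,-1\}$ in the first case, and $\ip\mu{u'}=0$ in the second. In both cases $|u'+\mu|^2\in\{4,6\}$ and $|u'-\mu|^2\geq4$.

The second family has no base point, so the node sweeps out the universal curve of the first family. Place it at a general point of $L_\mu$. The second curve is then integral, because $(1,u'-\mu)$ is not effective. Hence $(3,u'+\mu)$ is a part.

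\textbf{Step 2:} \emph{Some $L_\mu$ with $\mu\in\Lambda$ is a part.} By Step 1 we may assume that $L_\mu$ and $(3,z)$ are complementary parts with $|z|^2=4$. Then $t=\ip z\mu$ satisfies $-2\leq t\leq1$. Take $z=2\epsilon_0$.

If $t\geq-1$, there is a root $\lambda$ with $\ip\lambda z=1$ and $\ip\lambda\mu=t$. The fiber class $F=(2,z-\lambda)$ has $F\cdot L_\mu=2$. Degenerate the curve of degree $3$ to a general $L_\lambda\cup F$. If $L_\mu$ is attached to $F$, then $L_\lambda$ is a part. If it is attached to $L_\lambda$, then $F$ is a part, and moving the attaching point of $F$ to $L_\mu$ again makes $L_\lambda$ a part. Since $L_\mu+F$ has norm $6$, we have $\lambda\in\Lambda$.

If $t=-2$, choose $\lambda$ with $\ip\lambda z=1$ and $\ip\lambda\mu=-1$, and put $v=z-\lambda$ and $F=(2,v)$. By Lemma \ref{lemm:cubictrans}(2), $M$ contains a chain $L_\mu\cup L_\lambda\cup F$. So it has complementary parts $F$ and $(2,u)$, where $u=\mu+\lambda$ is a root with $\ip uv=-2$. There is a root $\rho\perp v$ with $\ip\rho u=1$. By Lemma \ref{lemm:conics}(1), $M$ contains a chain $L_{u-\rho}\cup L_\rho\cup F$, and $u-\rho\in\Lambda$.

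\textbf{Step 3:} \emph{Every $L_\mu$ with $\mu\in\Lambda$ is a part.} Depending on $w$, the set $\Lambda$ is the set of roots of $D_7$, or the set of weights of a minuscule representation of $E_7$, $E_6\times A_1$ or $A_7$. In each case it is connected by steps $\mu\mapsto\mu+\alpha$, with $\alpha\perp w$ a root. It suffices to carry out one such step.

Suppose that $L_\mu$ is a part, and put $z=w-\mu$, so that $\ip z\alpha=1$. The $27$ roots $\lambda$ with $\ip\lambda z=2$ give the lines of a cubic surface. Ten of them satisfy $\ip\lambda\alpha=1$. We have $\ip z\mu\in\{-3,-2,-1,0\}$, and the number of $\lambda$ with $\ip\lambda\mu\notin\{0,-1\}$ is respectively $0$, $1$, $1$, or at most $6$. So we can choose $\lambda$ with $\ip\lambda\alpha=1$ and $\ip\lambda\mu\in\{0,-1\}$.

Put $F=(2,z-\lambda)$. By Lemma \ref{lemm:cubictrans}(1), $M$ contains a chain $L_\mu\cup L_\lambda\cup F$. By Lemma \ref{lemm:conics}(1), it then contains a chain $L_{\mu+\alpha}\cup L_{\lambda-\alpha}\cup F$. Thus $L_{\mu+\alpha}$ is a part.

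Finally, in this notation $L_\mu\cdot F>0$. The irreducible locus $\Delta_{L_\mu}$ therefore contains a chain $L_\mu\cup F\cup L_\lambda$ with $F$ smooth. This is a smooth point of the moduli space, so $M$ is unique.
\end{proof}

\section{Irreducibility by induction}\label{sect:ind}

\begin{lemm}\label{lemm:trans}
Every nef and big class $\gamma\neq-5K_S$ of degree at least $4$ has a component which is generically free and transitive on every smooth irreducible curve.
\end{lemm}

\begin{proof}
The conclusion is clear for fiber classes and for multiples of $H$. By Lemma \ref{lemm:fibers}, it suffices to pass from such a component $M'$ to the component $M$ containing the locus $\Delta$ of unions $C\cup F$. Here $C\in M'$ is free and $F$ is a smooth fiber with $C\cdot F>0$.

Let $\Gamma$ be a smooth irreducible curve. Over a general point of $\Delta$, the points of $\ev^{-1}(\Gamma)$ lie on $C$ or on $F$. Those on $C$ form an irreducible locus (or none), because $M'$ is transitive on $\Gamma$. Those on $F$ also do: they fiber over $\Gamma$, and the fibers are irreducible because $M'$ is transitive on $F$.

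If both loci are nonempty, their closures meet at maps whose node lies on $\Gamma$. Both components of such a map are free, so $\ev^{-1}(\Gamma)$ is smooth there. Every component of $\ev^{-1}(\Gamma)$ dominating $M$ contains one of the two loci. Hence there is at most one.
\end{proof}

\begin{lemm}\label{lemm:leaf}
Every component $M$ of class $\beta=(e,w)$ with $e\geq3$ has a part $L_\mu$ with $\mu\notin\mathbb Qw$.
\end{lemm}

\begin{proof}
Let $P$ be the span of $K_S$ and $\beta$. By Lemma \ref{lemm:span} some part lies outside $P$. Choose such a part $\gamma=[C_1]$ of minimal degree, on a boundary divisor $\{C_1\cup C_2\}$.

Suppose its degree is at least $2$. Then $C_2$ also has degree at least $2$. Move $C_1$ along a general complete curve, keeping a general $C_2$ fixed. After a base change, the point of attachment is a section. In Lemma \ref{lemm:span}, take each $\gamma_q$ on the side away from this section. Some $\gamma_q$ lies outside $P+\mathbb Q\gamma$. The corresponding glued map is birational, so $\gamma_q$ is a part by Lemma \ref{lemm:move}. This contradicts minimality.
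\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:irr}]
By Lemma \ref{lemm:immersed} we only need uniqueness of the component. For $e=4$ this is Proposition \ref{prop:quartics}, together with \cite[Theorems 1.5 and 1.6]{BLRT} for $-4K_S$.

Let $\beta=(e,w)$ with $e\geq5$. Suppose that $L_\mu$ is a part of a component $M$, and that $\mu\neq w$. Then $\beta-L_\mu$ is nef and big and is not a multiple of $K_S$. By induction and Lemma \ref{lemm:trans}, it has one component, which is generically free and transitive on $L_\mu$. So $M$ is the only component with part $L_\mu$. This settles the case where $\beta$ is not ample.

Assume that $\beta$ is ample. Attaching two $(-1)$-curves to an integral curve and applying Lemma \ref{lemm:move} gives the following move.
\begin{itemize}
\item[$(*)$] Let $L_\mu$ be a part of $M$, with $\mu\neq w$. If $\nu\neq\mu$, the class $\delta=\beta-L_\mu-L_\nu$ is nef and big, and $\delta\cdot L_\mu>0$, then $L_\nu$ is a part of $M$.
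\end{itemize}
It suffices to show that any two components share a part $L_\nu$ with $\nu\neq w$. We start from a part $L_\mu$ given by Lemma \ref{lemm:leaf}.

\textbf{Case 1:} $w$ is a root. Let $\nu\neq\mu$ be one of the $56$ roots with $\ip\nu w=1$. Unless $\nu=w+\mu$, the vector $w-\nu-\mu$ is a sum of two distinct roots, so $\delta$ is nef and big by \eqref{eq:small}. Also $\delta\cdot L_\mu\geq(e-1)+1-3>0$. Thus at least $55$ of the $56$ curves $L_\nu$ are parts of each component.

\textbf{Case 2:} $w$ is not a root. We show that $L_\nu$ is a part for every root $\nu$ maximizing $\ip w\nu$. The edges of the root polytope join roots with inner product $1$. By Lemma \ref{lemm:lines}(2) and $(*)$, we can move along any edge of the face of maximizers. So it suffices to reach this face.

If $\mu$ is not on it, choose an adjacent root $\mu'=\mu+\alpha$ with $\ip w\alpha>0$. We claim that $L_{\mu'}$ is a part. Put $z=w-\mu$, so that $\ip z\alpha\geq2$. Let $\nu$ be a root maximizing $\ip z\nu$. Reflecting in $\alpha$ shows that $\ip\nu\alpha\geq0$; in particular $\nu\neq\mu$.

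Suppose that $\ip{z-\nu}\alpha>0$. The class $\delta=(e-2,z-\nu)$ is nef and big by Lemma \ref{lemm:lines}(1), and $\delta\cdot L_\mu>\delta\cdot L_{\mu'}\geq0$. So $L_\nu$ is a part. The class $\delta'=\beta-L_\nu-L_{\mu'}$ lies on the segment from $\delta$ to its reflection in $\alpha$, so it is nef and big. Moreover $\delta'\cdot L_\nu\geq\delta\cdot L_\nu>0$. Either $\nu=\mu'$, or a second application of $(*)$ proves the claim.

Otherwise $\nu=\alpha$ and $h(z)=\ip z\alpha=2$. Then $\ip z{\mu'}\geq0$, so $h(z-\mu')\leq3$. By \eqref{eq:small}, the move $(*)$ takes us directly from $\mu$ to $\mu'$.
\end{proof}

\section{Double transitivity}\label{sect:double}

From now on $\beta$ is as in Theorem \ref{theo:main}. Let $M=\overline M^{bir}(S,\beta)$, and let
\[
\ev_n:\overline M_{0,n}(S,\beta)\to S^n,\qquad n=e-1,
\]
be the evaluation map. A general fiber consists of immersed maps $f$ with irreducible domain. For these, $N_f(-\sum p_i)=\cO(-1)$, so $\ev_n$ is \'etale there. The same holds relatively on a lift of $S$ to characteristic $0$. By properness, $\ev_n$ has degree $N_\beta$.

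If $p_a(\beta)=0$, then $\dim|\beta|=n$ and $N_\beta=1$, so there is nothing more to prove. We assume that $p_a(\beta)>0$.

\begin{lemm}\label{lemm:twelve}
We have $N_\beta\geq12$.
\end{lemm}

\begin{proof}
Work over $\mathbb C$. Let $\gamma$ be nef and big of degree at least $2$, and let $L$ be a $(-1)$-curve with $\gamma\cdot L>0$. If the last point is placed generally on $L$, the curves $C\cup L$ are \'etale points of the evaluation map for $\gamma+L$. Hence $N_{\gamma+L}\geq N_\gamma$.

By Lemma \ref{lemm:lines}(1) we reduce to a class of degree $3$ and positive genus, hence of norm at most $6$. It is the sum of a class $(2,u)$, with $u$ a root, and a $(-1)$-curve meeting it. Finally, $N_{(2,u)}=12$ is the number of rational plane cubics through eight points.
\end{proof}

\begin{lemm}\label{lemm:uniform}
Let $\Gamma$ be a general member of $M$. As $C$ varies in $M$, the monodromy on $C\cap\Gamma$ is the full symmetric group.
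\end{lemm}

\begin{proof}
As in Lemma \ref{lemm:immersed}, there are generically immersed components $M_4,\dots,M_e=M$ with the following properties. The component $M_4$ contains the unions $F\cup F'$ of fibers of two conic bundles $\pi,\pi'$. For $j\geq5$, $M_j$ contains a boundary divisor $\Delta_j=\{C\cup L_j\}$, with $C\in M_{j-1}$ and $L_j$ a $(-1)$-curve. We work on the loci of immersed maps. We may assume that $\Gamma$ is transverse to finitely many curves, and avoids finitely many points, chosen in advance.

Call an immersed map $g$ \emph{simply tangent} if $g^{-1}(\Gamma)$ is finite, maps to the smooth locus of $\Gamma$, and is reduced except for one point of length $2$. This point may be a node of the domain. Since $\ev^{-1}(\Gamma)$ is smooth there, the local monodromy at $g$ is generated by a transposition. The simply tangent maps form an open subset of the discriminant divisor.

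We prove by induction that $M_j$ contains a simply tangent map and has full monodromy on the intersection with $\Gamma$.

\textbf{The case $j=4$.} Fix a general fiber $F'$ before choosing $\Gamma$. The separable maps from $F'$ and from the normalization of $\Gamma$ to $\bP^1$ induced by $\pi$ then have disjoint branch loci. So their fiber product is irreducible. Moving the node along $F'$ therefore permutes $F\cap\Gamma$ transitively and fixes $F'\cap\Gamma$. By symmetry, the monodromy is transitive on $(F\cap\Gamma)\times(F'\cap\Gamma)$.

Placing the node at a general point of $\Gamma$ gives a simply tangent map. Its transposition exchanges a point of $F\cap\Gamma$ with a point of $F'\cap\Gamma$. Hence all such transpositions occur, and they generate the symmetric group.

\textbf{The inductive step.} Consider the divisors in $M_{j-1}$ consisting of maps not transverse to $L_j$. Choose one member of each in advance. As $\Gamma$ is transverse to these members, some simply tangent $g\in M_{j-1}$ is transverse to $L_j$.

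The monodromy elements acting trivially on $C\cap L_j$ thus induce a normal subgroup of $\mathrm{Sym}(C\cap\Gamma)$ containing a transposition. So the monodromy along $\Delta_j$ is all of $\mathrm{Sym}(C\cap\Gamma)$, and it fixes $L_j\cap\Gamma$. If $L_j\cap\Gamma=\emptyset$, we are done, since $g\cup L_j$ is simply tangent.

Otherwise let $y\in L_j\cap\Gamma$. A general member of $\Delta_j$ with node at $y$ is simply tangent, because $C$ has degree at least $4$. Its transposition exchanges $y$ with a point of $C\cap\Gamma$. Doing this for every $y$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:double}
The group $G_\beta$ is $2$-transitive.
\end{prop}

\begin{proof}
Consider tuples $(C,C',x_1,\dots,x_n)$, where $C\neq C'$ are integral members of $M$ and the $x_i$ are distinct points of $C\cap C'$. This space is quasi-finite over $M\times M$, which has dimension $2n$. So any irreducible component dominating $S^n$ also dominates $M\times M$. By Lemma \ref{lemm:uniform} there is only one such component.
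\end{proof}

\section{Cuspidal curves and local monodromy}\label{sect:cusp}

\subsection{The double point scheme}\label{subsec:dp}

Let $\pi:\mathcal C\to T$, $g:\mathcal C\to S$ be a family of birational stable maps without contracted components, such that $dg\neq0$ at every node. Let $\mathcal D\subset\mathrm{Hilb}^2(\mathcal C/T)$ parametrize the subschemes which $g$ maps scheme-theoretically to a point.

The scheme $\mathcal D$ is finite over $T$. Locally $\mathcal C$ is a divisor in a smooth family of surfaces, so $\mathcal D$ is cut out by four equations in a smooth $T$-scheme of relative dimension $4$. Hence $\mathcal D$ is flat over $T$.

Let $\delta$ be the discriminant of the universal length $2$ subscheme over $\mathcal D$, and put
\[
J=\Nm_{\mathcal D/T}(\delta).
\]
This is a section of the square of a line bundle, and it vanishes exactly at the maps which are not immersed. The construction applies equally to a smooth family of target surfaces.

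\begin{lemm}\label{lemm:jacobian}
Let $T\subset\overline M_{0,n}(S,\beta)$ be the open set of free birational maps with irreducible domain, and let $\mathcal R\subset\mathcal C$ be the zero scheme of the relative differential $dg$. The Jacobian of $\ev_n$ has divisor $\pi_*[\mathcal R]$ on $T$. If $p\neq2$, this is also the divisor of $J$.
\end{lemm}

\begin{proof}
The scheme $\mathcal R$ is finite over $T$ and has codimension $2$. So the cokernel of $T_\pi\to g^*T_S$ is $I_{\mathcal R}\otimes\mathcal N$, where $\mathcal N=\omega_\pi\otimes g^*\omega_S^{-1}$. The bundle $\mathcal N'=\mathcal N(-\sum p_i)$ has degree $-1$ on fibers. Therefore
\[
\mathrm{coker}(d\,\ev_n)=R^1\pi_*(I_{\mathcal R}\otimes\mathcal N')\cong\pi_*(\mathcal N'|_{\mathcal R}),
\]
which gives the first claim. If $p\neq2$, the discriminant cuts out the diagonal $\mathcal C\subset\mathrm{Hilb}^2(\mathcal C/T)$, whose intersection with $\mathcal D$ is $\mathcal R$.
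\end{proof}

\subsection{Existence of cuspidal curves}

Call a birational map \emph{unicuspidal} if it is immersed except at one point, where it has either an ordinary cusp or a node of the domain whose two smooth branches are simply tangent. In both cases $\mathcal D$ has length $1$ at that point. Conversely, a ramification point of a smooth domain at which $\mathcal D$ has length $1$ is an ordinary cusp.

\begin{lemm}\label{lemm:cusp}
There is a divisor $W\subset M$ whose general member is unicuspidal with irreducible domain.
\end{lemm}

\begin{proof}
It suffices to find a unicuspidal $g$ such that every boundary divisor through $g$ is generically immersed. We can then take for $W$ a component of $\{J=0\}$ through $g$.

\textbf{Case 1:} $e\geq6$. Suppose $\beta=\gamma+F$ as in Lemma \ref{lemm:fibers}, and let $C$ be a general immersed curve of class $\gamma$. We have $C\cdot F=\beta\cdot F\geq2$ because $p_a(\beta)>0$. So $C$ is tangent to some fiber $F_0$. This fiber is smooth, since $C$ is transverse to the singular ones. The normal bundle of $C$ generates $2$-jets, so the tangency is simple. Glue $C$ and $F_0$ at this point. The only boundary divisor through this map is generically immersed.

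If $\beta=jH$, then $j\geq3$. We argue in the same way with a general rational plane curve of degree $j-1$ and a tangent line.

\textbf{Case 2:} $e=4$ and $p\neq2,3$. Here the construction works for every class of positive genus, including $-4K_S$. If $\beta^2=4$, then $\beta=F+F'$ with $F\cdot F'=2$, and we glue a general $F$ to a fiber $F'$ tangent to it.

Otherwise write $\beta=(2,u)+(2,u')$, with $u$ a root, $|u'|^2\in\{2,4\}$, and $(2,u)\cdot(2,u')\in\{2,3,4,6\}$. To do so, take $u'$ to be a root when $w$ is zero, of norm $4$, or twice a root. In the remaining cases take $|u'|^2=4$. By \cite[Theorem 1.2]{BLRT}, or generic smoothness if $p=0$, the general rational curves in both classes are free, hence immersed.

Contract $L_u$ to obtain a double plane. Its branch quartic has $24$ flexes, counting hyperflexes twice, and has class $12$. So some flex line misses the image of $L_u$. Its preimage $Q_0$ is a cuspidal curve or a pair of simply tangent $(-1)$-curves.

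The evaluation map for the class $(2,u')$ is \'etale along a general member $Q'$, and $Q_0\cdot Q'$ is invertible in $k$. So $Q'$ meets $Q_0$ transversally at some point. Glue them there. The boundary divisor preserving this node is generically immersed. If $Q_0$ is reducible, there is a second boundary divisor. Its general member is an immersed curve of degree $3$ with a $(-1)$-curve attached transversally.

\textbf{Case 3:} $e=5$ and $p\neq2,3$. By Lemma \ref{lemm:lines}(1) and Case 2, some class $\beta-L$ contains a unicuspidal $f:\bP^1\to S$. Put the cusp at $0$. There is an exact sequence
\[
0\to T_{\bP^1}(0)\to f^*T_S\to\cO(1)\to0.
\]
As $f^*T_S$ is ample, the maps ramified at $0$ form a smooth family, with tangent space $\{v:v'(0)=0\}$. The image of the cusp moves freely in this family.

In coordinates where $f=(t^2,t^3)$, the sections of $T_{\bP^1}(0)$ have the form $(a+bt+\cdots)(2,3t)$. Their derivatives at $0$ are arbitrary, so the tangent space above surjects onto $H^0(\cO(1))$. A general member of the family is therefore transverse to $L$. Attach $L$ to it. The boundary divisor through this map is generically immersed, since $f$ deforms to an immersion.
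\end{proof}

\subsection{Local monodromy}

\begin{prop}\label{prop:lower}
The group $G_\beta$ contains $\mathfrak A_{N_\beta}$. If $p\neq2$, it equals $\mathfrak S_{N_\beta}$.
\end{prop}

\begin{proof}
Let $f\in W$ be general, let $p_1,\dots,p_n$ be general points of its domain, and let $x=(f(p_i))\in S^n$. Such tuples $x$ sweep out a divisor.

Consider the image cycles which are not immersed integral curves. They have dimension at most $n-1$. So the tuples lying both on an integral member of $W$ and on a different such cycle have dimension at most $2n-2$. Hence every other point of $\ev_n^{-1}(x)$ is an immersed integral curve, at which $\ev_n$ is \'etale.

The torsion of $N_f$ has length $1$ if $p\neq2$, and length $2$ if $p=2$. So $f$ is very free, the moduli space is smooth at $f$, and $\ev_n$ has local degree $r\geq2$ there. The local monodromy at $x$ is transitive on $r$ sheets and fixes all the others.

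We now bound $r$. Factor $f$ through an unramified map $f_1:C_1\to S$, where $C_1$ is the cuspidal curve of arithmetic genus $1$. The normal sheaf $\mathcal N$ of $f_1$ is a line bundle of degree $e$. Since $\mathcal N(-\sum p_i)$ has degree $1$, the deformation space of $(C_1,p_i,f_1)$ is smooth of relative dimension $1$ over $S^n$. Write its family of domains in Weierstrass form.

A deformation of $f$ induces a deformation of $f_1$, by replacing a neighborhood of the cusp by its image. In this way the $r$ sheets give distinct zeros of the Weierstrass discriminant. So $r$ is at most the order of this discriminant on the fiber over $x$.

Let $t$ be a parameter on that fiber, with all Weierstrass coefficients $a_i$ divisible by $t$. Up to a nonzero constant, the discriminant is
\[
a_6^2+O(t^3)\quad(p\neq2,3),\qquad a_4^3+O(t^4)\quad(p=3),\qquad a_3^4+O(t^5)\quad(p=2).
\]
The tangent vector $\partial/\partial t$ is the section of $\mathcal N$ vanishing at the $p_i$. Since the $p_i$ are general, this is a general section. Its image under the surjection $\mathcal N\to T^1_{C_1}$ is the first order deformation of the cusp.

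In each of the three cases, the derivative of the displayed coefficient is a nonzero linear form on $T^1_{C_1}/\mathfrak m^2T^1_{C_1}$. As $\mathcal N$ is very ample, this form does not vanish on a general section. Thus $r\leq2$, $3$, $4$ respectively.

It follows that $G_\beta$ contains a transposition, a $3$-cycle or a double transposition. It is primitive of degree at least $12$, by Proposition \ref{prop:double} and Lemma \ref{lemm:twelve}. A primitive group of degree at least $9$ containing such an element contains the alternating group \cite[Section 3.3]{DM}. If $p\neq2,3$, the element is a transposition and we are done.

Let $p=3$, and suppose that the local monodromy is even. Then $\ev_n$ is locally a cyclic cover of degree $3$, so its different has even order along every divisor. On the other hand, $\mathcal R$ is smooth at the cusp because $f^*T_S$ is ample. It embeds in the base near $f$, because its fiber has length $1$. By Lemma \ref{lemm:jacobian} the different has order $1$ along $W$, a contradiction.
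\end{proof}

\section{The sign character in characteristic $2$}\label{sect:two}

We use two standard facts about a finite flat complete intersection $A\to B$ which is generically \'etale; see \cite[Discriminants and Differents]{Stacks}. If $J$ generates the Jacobian ideal, then the discriminant ideal is generated by $\Nm(J)$, and
\begin{equation}\label{eq:trace}
\mathrm{Tr}(b/J)\in A\qquad\text{for all }b\in B.
\end{equation}

\begin{prop}\label{prop:even}
If $p=2$, then $G_\beta\subset\mathfrak A_{N_\beta}$.
\end{prop}

\begin{proof}
\textbf{Step 1: reduction to the generic surface.} Let $S$ vary over the irreducible space of $8$-tuples of points of $\bP^2$ in general position. The map $\ev_n$ is finite \'etale over an open set meeting every fiber $S^n$. If its sign cover splits on the geometric generic fiber, it splits on all fibers. So we may enlarge $k$ and assume that $S$ is geometric generic.

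Then $L_\mu$ and $L_{-\mu}$ meet transversally for every $\mu$. Indeed, this holds on the surface
\[
y^2+st(s+t)y=x^3+a_6(s,t),
\]
which is smooth for general $a_6$, since every curve $x=q(s,t)$ on it has at worst nodes. By Lemma \ref{lemm:conics}(2), every component of class $-2K_S$ contains an immersed map. Together with Lemma \ref{lemm:conics}(1), this shows that no component of degree $2$ has a base point.

Consequently, the members of a component of degree at least $3$ have no common singular point. In degree $3$ use Lemma \ref{lemm:leaf}; in degree $4$ break into two curves of degree $2$; in higher degree use Theorem \ref{theo:irr}. So the general member $g$ of each boundary divisor of $M$ has $dg\neq0$ at its node.

\textbf{Step 2: lifting.} Let $R$ be the ring of Witt vectors of $k$. Lift $S$ to $\mathcal S/R$, so that all singular anticanonical curves on the generic fiber are nodal. Let $U\subset\mathcal S^n$ be the open set over which $\ev_n$ is finite and all stable maps satisfy the conditions of Section \ref{subsec:dp}.

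The complement of $U$ has codimension at least $2$ in both fibers. Indeed, a family of cycles of dimension at most $n-2$ accounts for tuples of dimension at most $2n-2$. So do the tuples with a repeated point, and those with a point at an intersection of two components. Finally, the pairs consisting of a cycle and $n$ points on it have just one component of dimension $2n$. It is generically finite over $S^n$, so infinite fibers occur only in codimension at least $2$.

Put $\mathcal I=\ev_n^{-1}(U)$. It is finite over $U$ and has expected relative dimension $0$. By deformation theory it is a flat local complete intersection over $U$. In particular it is Cohen--Macaulay.

\textbf{Step 3: $J$ generates the Jacobian ideal of $\mathcal I/U$.} It suffices to check this at points of codimension $1$. At the generic point of the special fiber the map is immersed, and both ideals are trivial. The remaining points have characteristic $0$. If the domain is irreducible, the map moves in a positive dimensional family and is free, so Lemma \ref{lemm:jacobian} applies.

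Otherwise the map $g$ is general in a boundary divisor. In characteristic $0$, a general member of a component of degree at least $2$ is immersed \cite[Section 3B]{HM}. The curves of degree $1$ are immersed by our choice of lift. One of the two components has degree at least $3$, so they meet transversally. Thus $g$ is immersed and $J$ is a unit.

The image of this point in $U$ has codimension $1$. This forces a component of degree $e_i$ to carry at least $e_i-1$ marked points. So $N_g(-\sum p_i)$ has degrees $0$ and $-1$ on the two components. It has no sections, and $\ev_n$ is \'etale at $g$.

\textbf{Step 4: $\theta=\Nm_{\mathcal I/U}(J)$ is a square near the special fiber.} Let $\cO$ be the henselization of $U$ at the generic point of the special fiber. It has uniformizer $2$ and residue field $\kappa=k(S^n)$.

Let $\xi$ be any codimension $1$ point of $S^n$, and let $B$ be the semilocal ring of $\mathcal I$ over $\cO_{U,\xi}$. Over the semilocal ring of $\mathcal D$, the universal length $2$ subscheme is given by a monic quadratic polynomial. So $\delta$ is a square modulo $4$. Taking norms, and using the induced trivializations, we get
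\[
J=a^2+4b\qquad\text{with }a,b\in B.
\]
The element $a$ is invertible over $\cO$. Using a bar for reduction modulo $2$, we obtain
\[
\theta=\Nm(a)^2\,\Nm(1+4b/a^2)=\Nm(a)^2(1+4\tau),\qquad\bar\tau=\mathrm{Tr}(\bar b/\bar J).
\]
Thus $\sqrt\theta$ defines the \'etale quadratic algebra $Z^2+Z=\tau$ over $\cO$. This algebra does not depend on $\xi$, since other trivializations multiply $\theta$ by a square.

By \eqref{eq:trace}, $\bar\tau$ is regular at $\xi$. So the residual quadratic algebra over $\kappa$ is unramified at every codimension $1$ point of $S^n$. As $S^n$ is smooth and simply connected, purity shows that it splits. Hence $\theta$ is a square in $\cO$.

\textbf{Step 5: conclusion.} Let $\mathfrak d$ be the discriminant of $\mathcal I/U$. By Step 3, $\mathfrak d$ and $\theta$ have the same divisor, and both are sections of squares of line bundles. The group $\mathrm{Pic}(U)=\mathrm{Pic}(\mathcal S^n)$ is torsion free, and the units on $U$ are $R^\times$. So, up to squares, $\mathfrak d=c\,\theta$ with $c\in R^\times$.

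Over the fraction field of $\cO$, the sign cover is therefore given by $\sqrt c$. It is unramified, because $\mathcal I$ is \'etale over $\cO$. If $c$ were not a square in $R$, then $\sqrt c$ would generate a totally ramified extension, since $k$ is algebraically closed. That extension would remain ramified over $\cO$, which has the same uniformizer. So the sign cover splits over $\cO$, and hence over $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The count and the immersedness were established at the start of Section \ref{sect:double}. The group is determined by Propositions \ref{prop:lower} and \ref{prop:even}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:points}]
Suppose that the general fiber of the $r$-pointed evaluation map on $M$ is reducible. Then this map factors rationally through a finite separable cover $Y\to S^r$ of degree greater than $1$. Since $G_\beta$ is primitive, $\ev_n$ is birational to the intermediate cover $Y\times S^{n-r}\to S^n$.

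As $r<n$, the branch divisor of the function field extension is pulled back from the first $n-1$ factors. By symmetry it is pulled back from any $n-1$ factors, so it is empty. This contradicts the simple connectedness of $S^n$.
\end{proof}

\end{document}
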